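\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AV}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\title{The exact $L_p\to L_q$ norm of spherical averages in Hamming space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_\delta$ replace a function on the binary hypercube by its means over Hamming spheres of radius $\delta n$. Polyanskiy proved that the $L_p\to L_2$ norm of $S_\delta$ is bounded independently of the dimension when $p\ge 1+(1-2\delta)^2$. We treat all exponents $1<p\le q<\infty$ and find the norm exactly: in every sufficiently large dimension, $\|S_\delta\|_{p\to q}=2^{1/p-1/q}$ if and only if $p-1\ge (q-1)(1-2\delta)^2$. This is the whole range of the Bonami--Gross inequality, including its boundary. For $p<q$ the only extremizers are multiples of the indicators of the two parity classes. The identity can fail in small dimensions, but a dimension-independent bound holds in all of them. The proof tilts the joint law of two points at distance $\delta n$ by an extremal pair of functions and applies the entropy chain rule to the tilted law. As an application we obtain the optimal constants in Polyanskiy's bound on sets whose sumset concentrates on a sphere.
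\end{abstract}

\section{Main result and discussion}

For functions $f,g:\FF_2^n\to\mathbb C$, the norms $\|f\|_p$ and the inner product $(f,g)$ are taken with respect to the uniform probability measure, and $\|T\|_{p\to q}=\sup_{f\ne0}\|Tf\|_q/\|f\|_p$. Let $N_\delta$ be the operator of averaging over independent flips of the coordinates, each with probability $\delta$. The theorem of Bonami~\cite{Bon} and Gross~\cite{Gro} says that, for $1<p\le q<\infty$, one has $\|N_\delta\|_{p\to q}=1$ exactly when
\begin{equation}\label{eq:range}
 p-1\ge (q-1)(1-2\delta)^2 .
\end{equation}

This paper concerns the operator that flips exactly $k=\delta n$ coordinates:
$$ S_\delta f(x)=\binom nk^{-1}\sum_{|z|=k}f(x+z),\qquad \delta\in\{0,\tfrac1n,\dots,1\}, $$
where $|z|$ is the Hamming weight. Polyanskiy~\cite{Pol} proved that $\|S_\delta\|_{p\to2}$ is bounded independently of $n$ under~\eqref{eq:range} with $q=2$, uniformly on compact sets of parameters with $p>1$. He reports the constant $\sqrt2$ for $\delta\le0.16$, and $\sqrt2+o(1)$ otherwise. For general $q$ his bound is $O(\sqrt n)$. He also pointed out an obstruction to norm one: $S_\delta$ maps the indicator $1_{even}$ of the even-weight vectors to $1_{even}$ or to $1_{odd}$. Thus
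$$ \|S_\delta\|_{p\to q}\ge 2^{\frac1p-\frac1q}. $$
We show that in high dimension parity is the only obstruction.

\begin{theorem}\label{th:main}
For every compact subset $K$ of $\{(p,q):1<p\le q<\infty\}$ there are constants $n_0=n_0(K)$ and $C=C(K)$ with the following properties. Let $(p,q)\in K$ and $\delta\in\{0,\frac1n,\dots,1\}$ satisfy~\eqref{eq:range}. If $n\ge n_0$, then
\begin{equation}\label{eq:main}
 \|S_\delta\|_{p\to q}=2^{\frac1p-\frac1q},
\end{equation}
and for $p<q$ the norm is attained only at multiples of $1_{even}$ and of $1_{odd}$. For every $n\ge1$ we have $\|S_\delta\|_{p\to q}\le C$.

Conversely, if $1<p\le q<\infty$ and~\eqref{eq:range} fails, then $\|S_\delta\|_{p\to q}>2^{1/p-1/q}$ for every $n\ge2$, and $\|S_\delta\|_{p\to q}\ge e^{nE}$ with $E=E(\delta,p,q)>0$.
\end{theorem}

\noindent\textbf{Remark:} The set $K$ may meet the diagonal $p=q$, so a single $n_0$ serves for all radii, down to $k=1$. In~\cite{Pol} the number $\delta n$ is rounded towards $n/2$, which preserves~\eqref{eq:range} for large $n$. Hence, for large $n$, the constant in the main theorem of~\cite{Pol} can be replaced by the optimal one, $2^{1/p-1/2}$, on each compact set considered there.

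\medskip
The proof occupies Sections~\ref{sec:aux} and~\ref{sec:proof}; here is an outline. The dimension-independent bound comes from Fourier inversion in the radius and a two-point inequality with a complex phase. The identity~\eqref{eq:main} is more delicate. On the boundary of~\eqref{eq:range} it is tight to second order in $n$ directions, so approximating $S_\delta$ by $N_\delta$ is not enough. We take an extremal pair $(f,g)$ for the bilinear form of $S_\delta$ on parity classes, and tilt the law of two points $X,Y$ at distance $k$ by $f(X)g(Y)$. Extremality makes the tilted law hypercontractive with constant one. This gives it a spectral gap, and gives exponential tails to the increments of $\ln f$ and $\ln g$. We then reveal the coordinates of $(X,Y)$ in random order. Each step gains a fourth-order term from the two-point inequality. It also loses something, because the proportion of flips among the $m$ hidden coordinates fluctuates. For large $m$ the loss is a small fraction of the gain. The last few coordinates, where the parity constraint is felt, are treated as one block and cost only a bounded multiple of the gain of one step. The total is incompatible with extremality unless $f$ and $g$ are constant.

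\subsection{Discussion}

The dimension in~\eqref{eq:main} must be large. Testing on the indicator of a point shows that~\eqref{eq:main} with $q=2$ requires
$$ \binom nk\ge 2^{(n-1)(2/p-1)} . $$
This fails for $n=3$, $k=1$, $p=10/9$, although~\eqref{eq:range} holds. Taking $k=n/2$ shows that $n_0$ is at least of order $\frac1{p-1}\ln\frac1{p-1}$ as $p\to1$. We do not determine the true order of $n_0$, and our proof gives no explicit value for it.

The closest earlier result is that of~\cite{Pol}. Its proof compares the eigenvalues of $S_\delta$ and $N_\delta$ and relies on Parseval's identity. Kirshner and Samorodnitsky~\cite{KS} and Yu, Anantharam and Chen~\cite{YAC} study extremal problems for pairs at a fixed distance, or of a fixed joint type, with exponential precision. The dimension-free results of Harrow, Kolla and Schulman~\cite{HKS}, Krause~\cite{Kra} and {\L}y\.zwa~\cite{Lyz} concern maximal and variational estimates for spherical means on a single $L_p$ space.

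Several of our tools are classical. The entropic form of hypercontractivity goes back to Ahlswede and G\'acs~\cite{AG}, as does the fact that hypercontractivity bounds the maximal correlation; see also~\cite{CC,Nai}. Tensorization of complex two-point inequalities is the method of Beckner~\cite{Bec} and Weissler~\cite{Wei}. The inversion in Lemma~\ref{lem:complex} is the one used for local limit theorems, and the proof of Lemma~\ref{lem:tails} is a form of Moser iteration.

\subsection{Application: sumsets in Hamming space}

Polyanskiy~\cite{Pol} deduced from his theorem a bound of the form $|A|\ge C_1\lambda^{C_2}2^n$ in the following situation. Theorem~\ref{th:main} gives the best values of both constants.

\begin{corollary}
Let $0<\epsilon<1/2$, $n\ge n_0(\epsilon)$ and $\epsilon n\le k\le(1-\epsilon)n$. Let $X$ be uniform on $A\subset\FF_2^n$, and let $Z$ be an independent uniform vector of weight $k$. Then
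$$ \mathbb P[X+Z\in A]\ge\lambda\quad\Longrightarrow\quad |A|\ge\lambda^{\frac{1-\epsilon}{\epsilon}}\,2^{n-1}. $$
\end{corollary}

\begin{proof}
Apply~\eqref{eq:main} with $p=2-2\epsilon$ and $q=p/(p-1)$. With $\alpha=|A|/2^n$ this gives $\lambda\alpha\le(S_\delta1_A,1_A)\le2^{2/p-1}\alpha^{2/p}$, that is, $\lambda\le(2\alpha)^{\epsilon/(1-\epsilon)}$.
\end{proof}

\noindent\textbf{Remark:} A parity class gives equality when $k$ is even. For $k=\lceil\epsilon n\rceil$ and Hamming balls of density $\alpha$, the central limit theorem gives $\lambda=\alpha^{\epsilon/(1-\epsilon)+o(1)}$ when first $n\to\infty$ and then $\alpha\to0$. So the exponent is optimal too.

\section{Auxiliary results}\label{sec:aux}

\subsection{Notation}

From now on the cube is $\{\pm1\}^n$, and $x^A$ is $x$ with the coordinates in $A\subset[n]$ flipped. We write $r=q/(q-1)$. Fix $\rho_0\in(0,1/2]$ and $\mu_0\ge1$. Throughout this section,
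\begin{equation}\label{eq:std}
\begin{gathered}
 1\le k\le n/2,\qquad \rho=1-2\delta,\qquad \rho_*=\max(\rho,\rho_0),\\
 p=1+\mu\rho_*,\qquad r=1+\rho_*/\mu,\qquad \mu_0^{-1}\le\mu\le\mu_0 .
\end{gathered}
\end{equation}
It follows that
$$ (p-1)(r-1)=\rho_*^2,\qquad \delta\le1-\rho_*\le2\delta,\qquad 0<\frac1p+\frac1r-1\le4\delta . $$
Positive constants $c,C$ depend only on $\rho_0,\mu_0$ unless stated otherwise, and $C_m$ may also depend on $m$.

Let $P$ be the law of $(X,Y)$, where $X$ is uniform on the even class, $Z$ is an independent uniform $k$-subset of $[n]$, and $Y=X^Z$. Then $Y$ is also uniform on a parity class. Put
\begin{equation}\label{eq:Lambda}
 \Lambda=\max\big\{\EE_P[f(X)g(Y)]:\ f,g\ge0,\ \EE_Pf(X)^p=\EE_Pg(Y)^r=1\big\}\ \ge1 .
\end{equation}
The roles of $(X,f,p,\mu)$ and $(Y,g,r,1/\mu)$ are symmetric, and we often give an argument for one side only. Theorem~\ref{th:main} will follow from the next statement.

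\begin{proposition}\label{prop}
Under~\eqref{eq:std}, if $n\ge n_0(\rho_0,\mu_0)$, then the maximum in~\eqref{eq:Lambda} is attained only at $f=g=1$.
\end{proposition}

We use two standard facts. First, for probability densities $U,V$ and $0<\vartheta<1$,
\begin{equation}\label{eq:holder}
 1-\int U^\vartheta V^{1-\vartheta}\ge\min(\vartheta,1-\vartheta)\int(\sqrt U-\sqrt V)^2\ge\tfrac14\min(\vartheta,1-\vartheta)\|U-V\|_1^2 .
\end{equation}
(For $\vartheta\le1/2$ use $U^\vartheta V^{1-\vartheta}\le2\vartheta\sqrt{UV}+(1-2\vartheta)V$.) Second, the expectation of a convex function of a sample sum is no larger without replacement than with replacement~\cite[Theorem 4]{Hoe}. Hence, if $\sum_{l=1}^nt_l=0$ and $F$ is a uniform $m$-subset of $[n]$, then
\begin{equation}\label{eq:sample}
 \AV\Big(\frac1m\sum_{l\in F}t_l\Big)^2\le\frac1{mn}\sum_lt_l^2,\qquad
 \AV\Big(\frac1m\sum_{l\in F}t_l\Big)^4\le\frac3{m^2n}\sum_lt_l^4 .
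\end{equation}
The symbol $\AV$ always denotes an expectation that includes the choice of random sets and indices. For $F\subset[n]$ let
$$ \rho_F=\frac1{|F|}\sum_{l\in F}X_lY_l=1-\frac{2|Z\cap F|}{|F|} . $$
If either $Z$ or $F$ is uniformly random and the other is fixed, then $\rho_F$ has mean $\rho$ and variance at most $4\delta/|F|$.

\subsection{Two-point inequalities}

Let $\omega$ be a uniform sign. Put $p_\tau=1+\mu\tau$, $r_\tau=1+\tau/\mu$ and $q_\tau=1+\mu/\tau$, so that $q_\tau$ is conjugate to $r_\tau$. We need Bonami's two-point inequality with a remainder.

\begin{lemma}\label{lem:two}
If $\rho_0/2\le\tau\le1$, $|\tau'|\le\tau$ and $|z|\le1$, then
$$ \ln\|1+\tau'z\omega\|_{q_\tau}\le\ln\|1+z\omega\|_{p_\tau}-c(1-\tau)z^4 . $$
\end{lemma}

\begin{proof}
We may take $\tau'=\tau$ and $z=\tanh s\in[0,1)$. Put $y=(p_\tau-1)s$ and $\psi(x)=x/(1+zx)$. The $z$-derivatives of the two logarithms are
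$$ \psi\big(\tau\tanh((q_\tau-1)\artanh\tau z)\big)\qquad\text{and}\qquad\psi(\tanh y). $$
Since $\artanh\tau z\le\tau s$, the first argument of $\psi$ is at most $\tau\tanh(y/\tau)$. For fixed $y$, the $\tau$-derivative of this expression is $\tanh x-x\sech^2x$ at $x=y/\tau$. That function of $x$ is increasing and is at least $c\min(x,1)^3$. Hence $\tanh y-\tau\tanh(y/\tau)\ge c(1-\tau)z^3$. As $\psi'\ge1/4$ on $[0,1]$, integration in $z$ finishes the proof.
\end{proof}

For uniform signs $\omega,\omega'$ with $\EE\omega\omega'=\tau$ and for $u,v\in(-1,1)$, define
$$ G(u,v;\tau)=\ln\EE\big[(1+u\omega)^{1/p}(1+v\omega')^{1/r}\big]. $$
The letters $a,b$, with any subscripts, always denote the rescaled variables
\begin{equation}\label{eq:ab}
 a=\frac{\sqrt\mu\,u}{p},\qquad b=\frac v{\sqrt\mu\,r}.
\end{equation}
Let $d(u)=\EE(1+u\omega)\ln(1+u\omega)$. Then $d(u)=u^2/2+O(u^4)$ and $d(u)\le u^2$.

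\begin{lemma}\label{lem:G}
There are nonnegative functions $H_1(u)=a^2/2+O(a^4)$ and $H_2(v)=b^2/2+O(b^4)$ such that, for all $\tau\in[-1,1]$,
\begin{multline*}
 G(u,v;\tau)\le(\tau-\rho)\big(H_1(u)+H_2(v)\big)-c\delta(a^4+b^4)\\
 +C\,1\{|\tau-\rho|>\rho_0/4\}\big((a-b)^2+a^4+b^4\big).
\end{multline*}
\end{lemma}

\begin{proof}
Write $u=\tanh ps$, $v=\tanh rt$ and $\ell(p,s)=\frac1p\ln\cosh ps$. Then
$$ G=\ln\EE e^{s\omega+t\omega'}-\ell(p,s)-\ell(r,t). $$
Put $\tau_*=\tau+\rho_*-\rho\ge\tau$. Suppose first that $|\tau-\rho|\le\rho_0/4$. Then $\rho_0/2\le\tau_*\le1$ and $|\tau|\le\tau_*$. Apply H\"older's inequality and Lemma~\ref{lem:two}, once in each variable, and average the two results. Since $|u|\le p|\tanh s|$ and $|v|\le r|\tanh t|$, we get
$$ \ln\EE e^{s\omega+t\omega'}\le\ell(p_{\tau_*},s)+\ell(r_{\tau_*},t)-c_1(1-\tau_*)(a^4+b^4) $$
with a constant $c_1>0$. The function $\ell$ is concave in $p$, because
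$$ \partial_p\ell(p,s)=\frac{d(\tanh ps)}{p^2}=s^2\int_0^1x\sech^2(xps)\,dx $$
is nonincreasing in $p$. Therefore $\ell(p_{\tau_*},s)-\ell(p,s)\le\mu(\tau-\rho)d(u)/p^2$, and similarly for $r$. Also $1-\tau_*\ge\delta-(\tau-\rho)$. This gives the claim with
$$ H_1(u)=\frac{\mu\,d(u)}{p^2}+c_1a^4,\qquad H_2(v)=\frac{d(v)}{\mu r^2}+c_1b^4 . $$
For arbitrary $\tau$, Taylor's formula gives $G\le\tau ab-\frac{\rho_*}2(a^2+b^2)+C(a^4+b^4)$. The remaining case follows, since $\tau ab-\frac{\tau_*}2(a^2+b^2)\le-\frac\tau2(a-b)^2\le\frac12(a-b)^2$.
\end{proof}

The next lemma already gives the dimension-independent bound. For $f,g$ admissible in~\eqref{eq:Lambda} and $j\equiv k\pmod2$, let $\Lambda_j$ be the mean of $f(X)g(X^A)$ over uniform even $X$ and uniform $j$-sets $A$.

\begin{lemma}\label{lem:complex}
We have $\Lambda_k\le C$. Moreover, $|\Lambda_{k\pm2}-\Lambda_k|\le C/\sqrt k$ for all sufficiently large $k$.
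\end{lemma}

\begin{proof}
For $h:\{\pm1\}\to\mathbb C$ put $N_{\delta,\theta}h(x)=(1-\delta)h(x)+\delta e^{\ii\theta}h(-x)$. We claim that
\begin{equation}\label{eq:phase}
 \|N_{\delta,\theta}\|_{p\to q}\le e^{-c\delta\sin^2\theta}.
\end{equation}
Normalize $h$ so that $|h(x)|=1+zx$, and let $\varphi$ be the difference of its two arguments. Then
$$ |N_{\delta,\theta}h(\pm1)|^2=(1\pm\rho z)^2-2\delta(1-\delta)(1-z^2)\big(1-\cos(\theta\pm\varphi)\big). $$
If $|z|\ge1/2$, drop the last term and use Lemma~\ref{lem:two} with $\tau=\rho_*$, $\tau'=\rho$. Now let $|z|<1/2$. The mean of the two numbers $1-\cos(\theta\pm\varphi)$ is $1-\cos\theta\cos\varphi\ge\frac12\sin^2\theta$. Hence $\|N_{\delta,\theta}h\|_q\le(1-c\delta\sin^2\theta)\|1+\rho z\omega\|_q$, and Lemma~\ref{lem:two} again gives~\eqref{eq:phase}.

Since $p\le q$, Minkowski's inequality tensorizes~\eqref{eq:phase}. Extend $f,g$ by zero and put $\pi_j=\binom nj\delta^j(1-\delta)^{n-j}$. Then
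$$ \Big|\sum_{j\equiv k}\pi_j\Lambda_je^{\ii j\theta}\Big|=2\big|(N_{\delta,\theta}^{\otimes n}f,g)\big|\le2e^{-ck\sin^2\theta}. $$
Fourier inversion yields $\pi_k\Lambda_k\le C/\sqrt k$ and
$$ |\pi_{k\pm2}\Lambda_{k\pm2}-\pi_k\Lambda_k|\le C\int_{-\pi}^{\pi}|\sin\theta|e^{-ck\sin^2\theta}d\theta\le C/k . $$
It remains to note that $\pi_k\ge c/\sqrt k$ and $\pi_{k\pm2}/\pi_k=1+O(1/k)$.
\end{proof}

\subsection{The tilted law}

Let $(f,g)$ be a maximizer in~\eqref{eq:Lambda}. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:EL}
 \EE_P[f(X)\mid Y]=\Lambda g(Y)^{r-1},\qquad\EE_P[g(Y)\mid X]=\Lambda f(X)^{p-1}.
\end{equation}
Two points at distance two have a common point at distance $k$. So the distance-$k$ graph between the two classes is connected, and~\eqref{eq:EL} forces $f,g>0$. Define
$$ Q(x,y)=f(x)g(y)P(x,y)/\Lambda . $$
By~\eqref{eq:EL} its marginals are $Q_X=f^pP_X$ and $Q_Y=g^rP_Y$. \emph{From now on $\EE$ and $\Var$ refer to $Q$}, and $\|\cdot\|_{t,Q}$ is the norm of $L_t(Q)$.

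Applying the definition of $\Lambda$ to $f|\phi|$ and $g|\psi|$ shows that
\begin{equation}\label{eq:hyp}
 \EE[\phi(X)\psi(Y)]\le\|\phi(X)\|_{p,Q}\|\psi(Y)\|_{r,Q}
\end{equation}
for all real $\phi,\psi$. Expanding to second order around the constants gives $\Cov(\phi,\psi)\le\rho_*\sqrt{\Var\phi\Var\psi}$. Consequently,
\begin{equation}\label{eq:gap}
 \EE(\phi(X)-\psi(Y))^2\ge\delta\big((\EE\phi-\EE\psi)^2+\Var\phi+\Var\psi\big).
\end{equation}

Let $Q_X^A(x)=Q_X(x^A)$. For $i\ne j$ put
$$ \alpha_{ij}=\ln\frac{f(X^{ij})}{f(X)},\qquad\beta_{ij}=\ln\frac{g(Y^{ij})}{g(Y)},\qquad
 \sigma_{ij}=\|Q_X-Q_X^{ij}\|_1+\|Q_Y-Q_Y^{ij}\|_1, $$
where $\|\cdot\|_1$ is the $\ell_1$ distance between measures. Set these quantities to zero for $i=j$. Then $\sigma_{ij}\le\sigma_{il}+\sigma_{lj}$. We write $\sigma=\max\sigma_{ij}$. Proposition~\ref{prop} says that $\sigma=0$.

\begin{lemma}\label{lem:tails}
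If $\sigma_{ij}\le c$, then $\|\alpha_{ij}\|_{t,Q}\le Ct\sigma_{ij}$ for all $t\ge1$, and $\|e^{\alpha_{ij}}-1\|_{10,Q}\le C\sigma_{ij}$. The same holds for $\beta_{ij}$.
\end{lemma}

\begin{proof}
Drop the indices. Averaging over spheres commutes with flips, so~\eqref{eq:EL} gives
$$ \EE[e^\alpha\mid Y]=e^{(r-1)\beta},\qquad\EE[e^\beta\mid X]=e^{(p-1)\alpha}. $$
By Jensen's inequality the negative parts satisfy
$$ (r-1)\beta_-\le\EE[\alpha_-\mid Y],\qquad(p-1)\alpha_-\le\EE[\beta_-\mid X]. $$
Let $t\ge t_0=\max(p,r)$ and $p'=p/(p-1)$. Apply~\eqref{eq:hyp} to $\phi^{t/p}$ and use Jensen's inequality. This shows that $\phi\mapsto\EE[\phi\mid Y]$ is a contraction from $L_t(Q)$ to $L_{tq/p}(Q)$. Likewise $\psi\mapsto\EE[\psi\mid X]$ is a contraction from $L_t(Q)$ to $L_{tp'/r}(Q)$. Since $qp'/(pr)=\rho_*^{-2}$, we obtain
$$ \|\alpha_-\|_{t/\rho_*^2,Q}\le\rho_*^{-2}\|\alpha_-\|_{t,Q}. $$
Iteration gives $\|\alpha_-\|_{t,Q}\le Ct\|\alpha_-\|_{t_0,Q}$. Interpolating between the exponents $1$ and $2t_0$, we conclude that $\|\alpha_-\|_{t,Q}\le Ct\|\alpha_-\|_{1,Q}$ for all $t\ge1$. The Paley--Zygmund inequality now yields
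$$ \sigma_{ij}\ge\EE(1-e^{-p\alpha_-})\ge c\min(\|\alpha_-\|_{1,Q},1). $$
So $\|\alpha_-\|_{1,Q}\le C\sigma_{ij}$ when $\sigma_{ij}$ is small. The substitution $x\mapsto x^{ij}$ gives $\EE\alpha_+^t=\EE[e^{p\alpha}\alpha_-^t]\le\EE\alpha_-^t$, which proves the first bound. The second follows by summing the exponential series.
\end{proof}

\subsection{The entropy chain rule}

Let $\emptyset\ne F\subset[n]$, and let $\cF$ be generated by $(X_{F^c},Y_{F^c})$. It determines $\rho_F$. Under $P$ and given $\cF$, the vector $X_F$ is uniform on a parity class of $\{\pm1\}^F$, and $Z\cap F$ is an independent uniform subset of $F$ of known size.

Let $U_F$, $V_F$, $W_F$ be the densities, of $Q$ with respect to $P$, of the conditional laws of $X_F$ given $X_{F^c}$, of $Y_F$ given $Y_{F^c}$, and of $(X_F,Y_F)$ given $\cF$. Define
$$ \Phi(F)=\EE\Big[\frac1p\ln U_F+\frac1r\ln V_F-\ln W_F\Big]. $$
This vanishes when $|F|=1$. For $i\in F$ put $u_{F,i}=\EE[X_i\mid X_{F^c}]$ and $v_{F,i}=\EE[Y_i\mid Y_{F^c}]$.

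Let $M_F=\max_{x_F}|U_F-1|$ and $M_F'=\max_{y_F}|V_F-1|$. They are functions of $X_{F^c}$ and $Y_{F^c}$, respectively, and are at most $2^{|F|}$. Let $\cA_F$ be the average over flips of even subsets of $F$, so that $Q_X=U_F\,\cA_FQ_X$.

\begin{lemma}\label{lem:Phi}
Let $|F|=m\ge2$ and $i\in F$. Then
\begin{gather}
 \Phi(F)=\EE\ln\EE_P\big[U_F^{1/p}V_F^{1/r}\bigm|\cF\big]\ge0,\label{eq:Phi1}\\
 \Phi(F)\le4\delta\,\EE(M_F+M_F'),\label{eq:Phi2}\\
 \Phi(F)-\Phi(F\setminus i)\le\EE\,G(u_{F,i},v_{F,i};\rho_F).\label{eq:Phi3}
\end{gather}
Moreover,
\begin{equation}\label{eq:M}
 \EE M_F^t\le C_m\sum_{j,l\in F}\sigma_{jl}^t
\end{equation}
for $t=1$, and also for $1\le t\le5$ if $\sigma\le c$.
\end{lemma}

\begin{proof}
Put $f_F=\EE_P[f^p\mid X_{F^c}]^{1/p}$ and $g_F=\EE_P[g^r\mid Y_{F^c}]^{1/r}$. Then $U_F^{1/p}=f/f_F$, $V_F^{1/r}=g/g_F$ and $W_F=fg/\EE_P[fg\mid\cF]$. This gives the identity in~\eqref{eq:Phi1}. The pair $(f_F,g_F)$ is admissible in~\eqref{eq:Lambda}, so
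$$ -\Phi(F)\le\ln\EE\frac{f_Fg_F}{\EE_P[fg\mid\cF]}=\ln\frac{\EE_P[f_Fg_F]}\Lambda\le0 . $$
By data processing and convexity of relative entropy, $\EE\ln W_F\ge\max(\EE\ln U_F,\EE\ln V_F)$. Together with $\frac1p+\frac1r-1\le4\delta$, this gives~\eqref{eq:Phi2}.

Next, $U_F=(1+u_{F,i}X_i)U_{F\setminus i}$, and similarly for $V_F$. The ratio $W_F/W_{F\setminus i}$ is the density of $(X_i,Y_i)$ given $\cF$. Under $P$ these are conditionally uniform signs with correlation $\rho_F$. Jensen's inequality, applied conditionally on $\cF$, gives~\eqref{eq:Phi3}.

Finally, if $U_F(x)\ge U_F(x^{jl})$, then
$$ (U_F(x)-U_F(x^{jl}))^t\le C_mU_F(x)\big(1-e^{-p(\alpha_{jl}(x))_-}\big)^t . $$
Flips of pairs connect the parity class, and $U_F$ has mean one on it. Hence $\EE M_F^t\le C_m\sum_{j,l\in F}\EE(1-e^{-p(\alpha_{jl})_-})^t$. Now use the definition of $\sigma_{jl}$ for $t=1$, and Lemma~\ref{lem:tails} for $t>1$.
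\end{proof}

Write $\xi_l=Q(l\in Z\mid X)$ and $\eta_l=Q(l\in Z\mid Y)$. Let $D_X=D(Q_X\|P_X)$ and $I_X=\EE D(Q_{Z|X}\|P_Z)$, where $D$ is relative entropy, and define $D_Y,I_Y$ likewise. Then $D(Q\|P)=D_X+I_X=D_Y+I_Y$. The inequality $\Phi([n])\ge0$ reads $D(Q\|P)\le D_X/p+D_Y/r$. Therefore $I_X/p+I_Y/r\le(\frac1p+\frac1r-1)D(Q\|P)$, and so
\begin{equation}\label{eq:I}
 I_X+I_Y\le C\delta(D_X+D_Y)\le Ck .
\end{equation}

\begin{lemma}\label{lem:crude}
Let $2\le m\le n$, let $F$ be a uniform $m$-subset of $[n]$, and let $i$ be uniform in $F$. Then
$$ \AV[\Phi(F)-\Phi(F\setminus i)]\le\frac{C\delta}{\ln m}-c\delta\,\AV(u_{F,i}^4+v_{F,i}^4). $$
If $C\le m\le n/2$, the same holds when $i$ is prescribed and $F$ is a uniform $m$-set containing it.
\end{lemma}

\begin{proof}
By~\eqref{eq:Phi3} and Lemma~\ref{lem:G}, it suffices to bound each of
\begin{equation}\label{eq:three}
 \AV\Big(\delta-\frac1m\sum_{l\in F}\xi_l\Big)_+,\qquad\AV\Big(\delta-\frac1m\sum_{l\in F}\eta_l\Big)_+,\qquad\AV\,1\{|\rho_F-\rho|>\rho_0/4\}
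\end{equation}
by $C\delta/\ln m$. The last is at most $C\delta/m$ by Chebyshev's inequality. For the first, put $t_l=\xi_l/\delta$, so that $\frac1n\sum t_l=1$. The entropy of $Z$ given $X$ is at most $\sum_l\EE\,\xi_l\ln(e/\xi_l)$, and $\ln\binom nk\ge k\ln(1/\delta)$. With~\eqref{eq:I} this gives
$$ \frac1n\sum_l\EE\,t_l\ln t_l\le\frac{I_X}k+1\le C . $$
Split $t_l$ at the level $m^{1/4}$. The large values have mean at most $C/\ln m$. By~\eqref{eq:sample}, the sample mean of the small values has conditional standard deviation at most $m^{-1/4}$. This bounds the first quantity, and the second is symmetric.

If $i$ is prescribed, then $B=F\setminus i$ is a uniform $(m-1)$-set conditioned on an event of probability at least $1/2$. Also $\sum_{l\in F}\xi_l\ge\sum_{l\in B}\xi_l$ and $|\rho_F-\rho_B|\le2/m$. So the bounds for~\eqref{eq:three} follow from the same estimates for $B$, with $\rho_0/8$ in place of $\rho_0/4$.
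\end{proof}

\subsection{Estimates on a block of coordinates}

We now obtain fourth-order estimates when $\sigma$ is small. Put
$$ \bar\sigma^4=\frac1{n^2}\sum_{i,l}\sigma_{il}^4,\qquad\Delta_F^4=\sum_{i,j\in F}\sigma_{ij}^4+\frac1n\sum_{i\in F}\sum_{l=1}^n\sigma_{il}^4 . $$
If $|F|=m$, then $\Delta_F\le C_m\sigma$. For a uniform $m$-set, $\AV\Delta_F^4\le C_m\bar\sigma^4$.

\begin{lemma}\label{lem:tilt}
Let $\sigma\le c$ and $|F|=m\le n/4$. There is a function $T_F=T_F(X)\ge M_F+\Delta_F$ such that $\EE T_F^4\le C_m\Delta_F^4$, $\EE T_F^5\le C_m\sigma\Delta_F^4$, and
\begin{equation}\label{eq:tilt}
 \big|Q(Z\cap F=A\mid X)-P(Z\cap F=A)\big|\le C_m\delta T_F\qquad\text{for all }A\subset F .
\end{equation}
The same holds with $Y$ in place of $X$. Furthermore,
\begin{equation}\label{eq:mean}
 |\EE X_iY_i-\rho|\le C\delta\Delta_{\{i\}}^2\qquad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
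Put
$$ \phi_i(X)=\EE\Big[\frac1k\sum_{l\in Z}|e^{\beta_{il}}-1|\Bigm|X\Big],\qquad\phi=\sum_{i\in F}\phi_i . $$
Let $Q_A$ and $P_A$ be the two probabilities in~\eqref{eq:tilt}. Given $X$, replacing $l\in Z$ by $i\notin Z$ multiplies the $Q$-probability of $Z$ by $e^{\beta_{il}}$. For $i\in F\setminus A$, sum this over all $Z$ with $Z\cap F=A$ and all $l\in Z\setminus F$:
$$ \big|(n-m-k+|A|+1)Q_{A\cup i}-(k-|A|)_+Q_A\big|\le k\phi_i . $$
The numbers $P_A$ satisfy the same relation with zero on the right. The first coefficient is at least $n/4$. By induction on $|A|$,
$$ \Big|Q_A-\frac{P_A}{P_\emptyset}Q_\emptyset\Big|\le C_m\delta\phi . $$
Summing over $A$ gives $|1-Q_\emptyset/P_\emptyset|\le C_m\delta\phi$. Hence $|Q_A-P_A|\le C_m\delta\phi$.

Let $\Gamma$ be the largest of the norms $\|\xi_l/\delta\|_{2,Q}$ and $\|\eta_l/\delta\|_{2,Q}$. For $1\le t\le5$, Jensen's inequality, Cauchy--Schwarz and Lemma~\ref{lem:tails} give
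$$ \EE\phi_i^t\le\frac1n\sum_l\EE\Big[\frac{\eta_l}\delta|e^{\beta_{il}}-1|^t\Big]\le\frac{C\Gamma}n\sum_l\sigma_{il}^t . $$
The case $F=\{i\}$ above shows that $\xi_i/\delta\le1+C\phi_i$. With its analogue for $\eta_i$, this yields $\Gamma\le1+C\sigma\sqrt\Gamma$, so $\Gamma\le C$. In view of~\eqref{eq:M}, we may take $T_F=M_F+\Delta_F+\phi$.

For~\eqref{eq:mean}, write $X_iY_i-\rho=\frac1n\sum_lJ_l$ with $J_l=X_iY_i-X_lY_l$. The variable $J_l$ vanishes unless exactly one of $i,l$ lies in $Z$. In that case all four pairs in $\{X,X^{il}\}\times\{Y,Y^{il}\}$ are at distance $k$. Given this set of four pairs, $X$ and $Y$ are independent under $Q$, and flipping either of them changes the sign of $J_l$. Therefore
$$ \EE J_l=\EE\big[J_l\tanh(\alpha_{il}/2)\tanh(\beta_{il}/2)\big]. $$
It follows that
$$ |\EE J_l|\le\EE\big[(\xi_i+\xi_l)\alpha_{il}^2+(\eta_i+\eta_l)\beta_{il}^2\big]\le C\Gamma\delta\sigma_{il}^2 . $$
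Averaging over $l$ gives~\eqref{eq:mean}.
\end{proof}

Let $|B|=L\ge4$. On a parity class of $\{\pm1\}^B$ the functions $1$ and $x_i$, $i\in B$, are orthonormal. Their orthogonal complement is spanned by the characters of degrees $2,\dots,L-2$. Write the orthogonal decompositions
$$ U_B=1+\sum_{i\in B}u_{B,i}x_i+R,\qquad V_B=1+\sum_{i\in B}v_{B,i}y_i+R'. $$
Put $w=\sqrt\mu\|R\|_2/p$ and $w'=\|R'\|_2/(\sqrt\mu\,r)$, with norms taken on the parity class. Thus $w$ is a function of $X_{B^c}$ and $w'$ is a function of $Y_{B^c}$. Let $\bar a_i,\bar b_i$ correspond to $\EE X_i,\EE Y_i$ under~\eqref{eq:ab}; they are the means of $a_{B,i},b_{B,i}$. Define
$$ \cN_B=\EE(w^2+w'^2)+\sum_{i\in B}\cN_{B,i},\qquad\cN_{B,i}=\Var a_{B,i}+\Var b_{B,i}+(\bar a_i-\bar b_i)^2 . $$

\begin{lemma}\label{lem:block}
Consider a sequence of maximizers with $n\to\infty$, $\delta\to\delta_\infty$ and $\sigma\to0$. There are $L\ge4$ and $C$, depending only on $\rho_0,\mu_0,\delta_\infty$, such that for large $n$ and every $B$ of size $L$,
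$$ \Phi(B)\le C\delta\Delta_B^4\qquad\text{and}\qquad\cN_B\le C\Delta_B^4 . $$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $L$ and $\delta_\infty$. We drop the subscript $B$ from $U$, $V$, $M$, $M'$, $T$, $a_i$, $b_i$. Let $\kappa=|Z\cap B|$. Let $\lambda_s(\kappa)$ be the mean of $(-1)^{|S\cap A|}$ over $\kappa$-subsets $A\subset B$, for a fixed $S\subset B$ of size $s$. This is the eigenvalue of the spherical average in $B$ on characters of degree $s$, and $\lambda_1=\rho_B$. Put
$$ \Theta(\kappa)=\max_{2\le s\le L-2}|\lambda_s(\kappa)|,\qquad\cE=(M+M')^2(w+w')+(M+M')^4 . $$

\emph{Step 1: a pointwise bound.} We claim that
\begin{multline}\label{eq:point}
 \ln\EE_P[U^{1/p}V^{1/r}\mid\cF]\le\frac{\rho_B-\rho}2\sum_i(a_i^2+b_i^2)-\gamma(\kappa)\sum_i(a_i-b_i)^2\\
 +\frac{\Theta(\kappa)-\rho_*}2(w^2+w'^2)+C(\delta+1\{\kappa\ge1\})\cE .
\end{multline}
Here $\gamma(\kappa)=(2\rho_B+\rho_*-\rho)/4$, except that when $\delta_\infty=0$ we let $\gamma(0)$ be a small positive constant.

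Use $\ln x\le x-1$ and expand $U^{1/p}V^{1/r}$ to third order in $U-1$ and $V-1$, with remainder $O((M+M')^4)$. The linear terms have mean zero. Since $L\ge4$, a product of three coordinates has mean zero on a parity class. So every cubic term that contributes contains $R$ or $R'$, and is $O(\cE)$. The quadratic terms give at most
$$ \sum_i\Big(\rho_Ba_ib_i-\frac{\rho_*}2(a_i^2+b_i^2)\Big)+\Theta ww'-\frac{\rho_*}2(w^2+w'^2). $$
For $\tau_*\ge\tau$ we have $\tau ab-\frac{\tau_*}2(a^2+b^2)\le-\frac{\tau+\tau_*}4(a-b)^2$. Taking $\tau=\rho_B$ and $\tau_*=\rho_B+\rho_*-\rho$ proves~\eqref{eq:point} if $\kappa\ge1$ or $\delta_\infty>0$.

Suppose that $\kappa=0$ and $\delta_\infty=0$. Then $X_B=Y_B$, $\rho_B=\Theta=1$, and $\rho_*=\rho$ for large $n$. The exponents $p_1=1+\mu$ and $r_1=1+1/\mu$ are conjugate. Write $p_1/p=1+\nu$, where $\nu=\mu(1-\rho)/p=O(\delta)$. Let $\tilde U,\tilde V$ be the densities proportional to $U^{p_1/p},V^{r_1/r}$. With integrals over the parity class, the left side of~\eqref{eq:point} equals
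$$ \frac1{p_1}\ln\int U^{p_1/p}+\frac1{r_1}\ln\int V^{r_1/r}+\ln\int\tilde U^{1/p_1}\tilde V^{1/r_1}. $$
In the third-order expansion of $U^{1+\nu}$ at $U=1$, the quadratic and cubic coefficients are $O(\delta)$, and the remainder is $O(\delta M^4)$. So the first term is at most
$$ \frac\nu{2p}\|U-1\|_2^2+C\delta\cE=\frac{1-\rho}2\Big(\sum_ia_i^2+w^2\Big)+C\delta\cE, $$
and the second is symmetric. Also $\tilde U=1+(p_1/p)(U-1)+O(\delta M^2)$, and similarly for $\tilde V$. Hence
$$ \int x_i(\tilde U-\tilde V)=\frac{1+\mu}{\sqrt\mu}(a_i-b_i)+O(\delta(M+M')^2). $$
By~\eqref{eq:holder}, the third term is at most $-c\sum_i(a_i-b_i)^2+C\delta^2\cE$. This completes the proof of~\eqref{eq:point}.

\emph{Step 2: choice of $L$.} We choose $L$ and $\gamma_0\in(0,1/2]$ so that, for large $n$,
\begin{equation}\label{eq:choice}
 \EE_P\Theta(\kappa)\le\rho_*-c\delta,\qquad P(\gamma(\kappa)<\gamma_0)\le\gamma_0\delta/6 .
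\end{equation}
If $\delta_\infty=0$, take $L=4$ and $\gamma_0=\min(\gamma(0),1/4)$. Then $\Theta(1)=0$ and $\gamma(1)=1/4$. Moreover $P(\kappa=1)=4\delta+O(\delta^2)$, $P(\kappa\ge2)=O(\delta^2)$ and $\rho_*=1-2\delta$. So~\eqref{eq:choice} holds.

If $\delta_\infty>0$, take $\gamma_0=\rho_0/8$. The event $\gamma<\gamma_0$ implies $|\rho_B-\rho|>\rho_0/4$, so the second condition holds for large $L$ by Chebyshev's inequality. For the first, let $L\to\infty$ with $\kappa/L\to\delta_\infty$, and put $\rho_\infty=1-2\delta_\infty\in[0,1)$. For fixed $s$ we have $|\lambda_{L-s}|=|\lambda_s|\to\rho_\infty^s$. If $s_0\le s\le L-s_0$, match $s_0$ elements of $S$ with $s_0$ elements of $B\setminus S$. Exchanging the elements of the first pair split by $A$ reverses the sign $(-1)^{|S\cap A|}$. So $|\lambda_s|$ is at most the probability that no pair is split, which tends to $((1+\rho_\infty^2)/2)^{s_0}$. As $s_0$ is arbitrary,
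$$ \limsup\Theta\le\rho_\infty^2<\max(\rho_\infty,\rho_0). $$
By the law of large numbers, the first condition also holds for a large fixed $L$.

\emph{Step 3: averaging.} By~\eqref{eq:tilt}, for any bounded $\psi$ and any function $J$ of $X$,
\begin{equation}\label{eq:decouple}
 \big|\EE[\psi(\kappa)J]-\EE_P\psi(\kappa)\,\EE J\big|\le C\|\psi\|_\infty\delta\,\EE[T|J|].
\end{equation}
Each of $|a_i|,|\bar a_i|,|\bar b_i|,w,M$ is at most $C\min(T,1)$. Let $J$ be any of
$$ a_i^2-\bar a_i^2,\qquad(a_i-\bar a_i)^2,\qquad(\bar a_i-\bar b_i)^2,\qquad w^2,\qquad M^4 . $$
Then Cauchy--Schwarz and $\EE T^4\le C\Delta_B^4$ give $\delta\,\EE[T|J|]\le C\Omega$, where
$$ \Omega=\delta\big(\Delta_B^2\sqrt{\cN_B}+\Delta_B^4\big). $$
The same holds for the corresponding functions of $Y$. We now take the expectations of the four terms in~\eqref{eq:point}.

In the first term, $\EE[(\rho_B-\rho)(a_i^2-\bar a_i^2)]=O(\Omega)$ by~\eqref{eq:decouple}, and $\bar a_i^2\EE(\rho_B-\rho)=O(\delta\Delta_B^4)$ by~\eqref{eq:mean}.

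In the second, use $\gamma\ge\gamma_0-1\{\gamma<\gamma_0\}$. Apply~\eqref{eq:gap} to the constant part. On the event $\gamma<\gamma_0$ use
\begin{equation}\label{eq:split}
 (a_i-b_i)^2\le3\big((a_i-\bar a_i)^2+(b_i-\bar b_i)^2+(\bar a_i-\bar b_i)^2\big).
\end{equation}
With~\eqref{eq:choice} and~\eqref{eq:decouple}, this gives $\EE[\gamma(a_i-b_i)^2]\ge\frac12\gamma_0\delta\cN_{B,i}-C\Omega$.

The third term contributes at most $-c\delta\,\EE(w^2+w'^2)+C\Omega$, again by~\eqref{eq:choice} and~\eqref{eq:decouple}.

For the fourth, $P(\kappa\ge1)\le L\delta$, and for $0<\epsilon\le1$ we have $\cE\le\epsilon(w^2+w'^2)+C\epsilon^{-1}(M^4+M'^4)$. So it contributes at most $C\epsilon\delta\cN_B+C\epsilon^{-1}\Omega$.

Fix $\epsilon$ small. By~\eqref{eq:Phi1},
$$ 0\le\Phi(B)\le-c\delta\cN_B+C\Omega\le-\tfrac c2\delta\cN_B+C\delta\Delta_B^4 , $$
which proves both assertions.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

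We first prove Proposition~\ref{prop}. If it is false, there is a sequence of parameters~\eqref{eq:std} and maximizers with $n\to\infty$ and $\sigma>0$. Passing to a subsequence, assume that $\delta\to\delta_\infty$, and that $k$ is either bounded or tends to infinity. We establish the following statements in turn. The last one is the desired contradiction.
\begin{enumerate}
\item[S1.] (most increments are small) $n^{-2}\sum_{i,j}\sigma_{ij}\to0$.
\item[S2.] (all increments are small) $\sigma\to0$.
\item[S3.] (all increments vanish) $\bar\sigma=0$ for large $n$.
\end{enumerate}

\medskip\noindent\emph{Proof of S1.} Suppose that $k\to\infty$. We have
$$ \sum_xQ_X(x)^{1-1/p}Q_X^{ij}(x)^{1/p}=\EE e^{\alpha_{ij}}=\Lambda^{-1}\EE_P[f(X^{ij})g(Y)]. $$
The average of the right side over $i\ne j$ is a convex combination of $\Lambda_{k-2}/\Lambda$, $1$ and $\Lambda_{k+2}/\Lambda$. It tends to $1$ by Lemma~\ref{lem:complex}. Now~\eqref{eq:holder}, and the same argument for $Q_Y$, give S1.

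Suppose that $k$ is bounded. Remove the elements of $[n]$ one at a time in random order. Let $u_m,v_m$ be the variables $u_{F,i},v_{F,i}$ at the step where $|F|=m$. Summing Lemma~\ref{lem:crude} over $m$ and using $\Phi([n])\ge0$, we get
$$ \sum_{m=2}^n\AV(u_m^4+v_m^4)\le\sum_{m=2}^n\frac C{\ln m}=o(n). $$
By the chain rule and Cauchy--Schwarz, $D_X=\sum_{m=2}^n\AV\,d(u_m)\le\sum_{m=2}^n\AV u_m^2=o(n)$. Likewise $D_Y=o(n)$. Since $\delta=O(1/n)$, \eqref{eq:I} gives $I_X+I_Y\to0$. By Pinsker's inequality, the law of $(X,Z)$ under $Q$ is within $o(1)$ in $\ell_1$ of both $Q_X(x)P_Z(A)$ and $Q_Y(x^A)P_Z(A)$. Hence $\AV\|Q_X-Q_Y^A\|_1\to0$ for a uniform $k$-set $A$. Exchange a uniform $i\in A$ with a uniform $j\notin A$ to obtain another uniform $k$-set $A'$. The pair $\{i,j\}$ is uniform, and
$$ \sigma_{ij}\le2\|Q_X-Q_Y^A\|_1+2\|Q_X-Q_Y^{A'}\|_1 . $$
This proves S1.

\medskip\noindent\emph{Proof of S2.} Fix a large $m$ and any index $i$. The estimates below are uniform in $i$. Let $F$ be a uniform $m$-set containing $i$, and let $B=F\setminus i$. By S1 and~\eqref{eq:M}, $\AV(M_B+M_B')\to0$. So $\AV\Phi(B)=o(\delta)$ by~\eqref{eq:Phi2}. Since $\Phi(F)\ge0$, Lemma~\ref{lem:crude} yields
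$$ \AV(u_{F,i}^4+v_{F,i}^4)\le C/\ln m+o(1). $$
Now $\cA_BQ_X=(1+u_{F,i}x_i)\cA_FQ_X$ and $\|Q_X-\cA_BQ_X\|_1\le\EE M_B$. Thus, for $l\in B$,
$$ \|Q_X-Q_X^{il}\|_1\le2\|Q_X-\cA_FQ_X\|_1\le2\EE M_B+2\EE|u_{F,i}| , $$
and similarly for $Q_Y$. Averaging gives $\frac1n\sum_l\sigma_{il}\le C(\ln m)^{-1/4}+o(1)$. Let $n\to\infty$ and then $m\to\infty$. Statement S2 follows from $\sigma_{ij}\le\frac1n\sum_l(\sigma_{il}+\sigma_{lj})$.

\medskip\noindent\emph{Proof of S3.} Take $L$ from Lemma~\ref{lem:block}. Constants may now depend on $L$ and $\delta_\infty$. For $|B|=L$ and $i,j\in B$ we have
$$ \sigma_{ij}\le2\EE(M_B+M_B')\le C\sum_{l\in B}(|\bar a_l|+|\bar b_l|)+C\sqrt{\cN_B}, $$
and $\cN_B^2\le C\sigma^4\Delta_B^4$. Take fourth powers and average over $B$ and $i,j$. By S2 the term $C\sigma^4\bar\sigma^4$ can be absorbed, so
\begin{equation}\label{eq:visible}
 \frac1n\sum_l(\bar a_l^4+\bar b_l^4)\ge c\bar\sigma^4 .
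\end{equation}

Fix $m>L$. Let $F$ be a uniform $m$-set and let $i$ be uniform in $F$. Write $a=a_{F,i}$, $b=b_{F,i}$, $\bar a=\bar a_i$, $\bar b=\bar b_i$. Let $B$ be a uniform $L$-subset of $F$ containing $i$. Then $a=\EE[a_{B,i}\mid X_{F^c}]$. Jensen's inequality, \eqref{eq:M} and Lemma~\ref{lem:block} give
\begin{equation}\label{eq:moments}
 \AV\bar a^4\le\AV a^4\le C\bar\sigma^4,\qquad\AV(a-\bar a)^2+\AV(\bar a-\bar b)^2\le C\bar\sigma^4,
\end{equation}
with $C$ independent of $m$, and the same for $b$. We bound $\AV[\Phi(F)-\Phi(F\setminus i)]$ using~\eqref{eq:Phi3} and the three terms of Lemma~\ref{lem:G}.

For the first term, write $H_1(u_{F,i})=\bar a^2/2+J$. Then
$$ |J|\le C\big(|a-\bar a|(|a|+|\bar a|)+|a|^3\big), $$
so $(\AV|J|^{4/3})^{3/4}\le C\bar\sigma^3$ by~\eqref{eq:moments} and H\"older's inequality. Next, $\EE[\rho_F-\rho\mid X]=\frac2m\sum_{l\in F}(\delta-\xi_l)$. The numbers $\delta-\xi_l$ sum to zero over $[n]$, and $|\delta-\xi_l|\le C\delta T_{\{l\}}$ by~\eqref{eq:tilt}. By~\eqref{eq:sample}, this conditional expectation has $L_4$ norm at most $C\delta\bar\sigma/\sqrt m$. Given $(F,i)$, $J$ is a function of $X$. Hence
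$$ |\AV(\rho_F-\rho)J|\le C\delta\bar\sigma^4/\sqrt m . $$
For the part $\bar a^2/2$, average over $F\ni i$, and use $\sum_l(X_lY_l-\rho)=0$, \eqref{eq:mean} and Cauchy--Schwarz:
$$ |\AV(\rho_F-\rho)\bar a^2|=\frac{n-m}{m(n-1)}\Big|\frac1n\sum_i\bar a_i^2(\EE X_iY_i-\rho)\Big|\le\frac{C\delta\bar\sigma^4}m . $$
The term with $H_2$ is symmetric.

The second term of Lemma~\ref{lem:G} contributes at most $-c\delta\bar\sigma^4$, by Jensen's inequality and~\eqref{eq:visible}.

For the third term, \eqref{eq:split} reduces matters to $J'=(a-\bar a)^2+(\bar a-\bar b)^2+a^4$ and its analogue for $Y$. We have $\AV J'\le C\bar\sigma^4$ and $J'\le C_mT_F^2$. By Chebyshev's inequality and~\eqref{eq:tilt},
$$ Q\big(|\rho_F-\rho|>\rho_0/4\bigm|X\big)\le C\delta/m+C_m\delta T_F . $$
Use $T_F\le\epsilon+\epsilon^{-2}T_F^3$ with $\epsilon=\sigma^{1/3}$, and the fifth moment bound of Lemma~\ref{lem:tilt}. This gives $\AV[T_FJ']\le C_m\sigma^{1/3}\bar\sigma^4$. So the third term contributes at most $\delta\bar\sigma^4(C/m+C_m\sigma^{1/3})$.

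Altogether,
$$ \AV[\Phi(F)-\Phi(F\setminus i)]\le\delta\bar\sigma^4\big(-c+Cm^{-1/2}+C_m\sigma^{1/3}\big). $$
Sum this over $L<m\le L'$. Use Lemma~\ref{lem:block} for the remaining set of size $L$, and~\eqref{eq:Phi1} for the initial set of size $L'$:
$$ 0\le\delta\bar\sigma^4\big(C-c(L'-L)+C\sqrt{L'}+C_{L'}\sigma^{1/3}\big). $$
Fix $L'$ so large that the sum of the first three terms in the parentheses is negative. By S2 the whole parenthesis is then negative for large $n$, so $\bar\sigma=0$. This proves S3 and Proposition~\ref{prop}.

\medskip\noindent\emph{The direct part of the theorem.} If $p=q$, the norm is $1$. Let $p<q$. Then~\eqref{eq:range} forces $1\le k\le n-1$. Since $S_{1-\delta}f(x)=S_\delta f(-x)$, we may assume $k\le n/2$. Choose $\rho_0\le1/2$ and $\mu_0$ so that, throughout $K$,
$$ (p-1)(r-1)\ge\rho_0^2,\qquad\mu:=\sqrt{(p-1)/(r-1)}\in[\mu_0^{-1},\mu_0]. $$
By~\eqref{eq:range}, $p$ and $r$ are at least as large as the exponents in~\eqref{eq:std}. By monotonicity of norms, the bound $\Lambda\le C$ of Lemma~\ref{lem:complex} and the conclusion of Proposition~\ref{prop} hold for $p,r$ as well.

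A parity class has measure $1/2$. Hence every $f$ supported on one class satisfies
$$ \|S_\delta f\|_q\le\|S_\delta|f|\|_q\le2^{\frac1p-\frac1q}\Lambda\|f\|_p . $$
For general $f=f_{even}+f_{odd}$, the images of the two summands have disjoint supports, and $\|f_{even}\|_p^q+\|f_{odd}\|_p^q\le\|f\|_p^q$. Thus $\|S_\delta\|_{p\to q}=2^{1/p-1/q}\Lambda$. This is bounded for all $n$, and equals $2^{1/p-1/q}$ for $n\ge n_0$.

Let $n\ge n_0$ and suppose that $f$ attains the norm. Since $p<q$, one of $f_{even},f_{odd}$ vanishes. By Proposition~\ref{prop}, $|f|$ is constant on the other class. Equality in $|S_\delta f|\le S_\delta|f|$ then makes $f$ constant on every sphere of radius $k$ in that class. By connectivity, $f$ is constant on the class.

\medskip\noindent\emph{The converse.} Suppose that~\eqref{eq:range} fails, that is, $\rho^2>(p-1)(r-1)$ with $\rho=1-2\delta$. For $n\ge2$ and $f=(1+zx_1)1_{even}$,
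$$ \frac{\|S_\delta f\|_q}{\|f\|_p}=2^{\frac1p-\frac1q}\frac{\|1+\rho z\omega\|_q}{\|1+z\omega\|_p}>2^{\frac1p-\frac1q} $$
for small $z\ne0$. Next take $f=\prod_i(1+zx_i)$ and $g=\prod_i(1+z'x_i)$. Then $(S_\delta f,g)=(1+zz')^{n-k}(1-zz')^k$, so
$$ \frac1n\ln\frac{(S_\delta f,g)}{\|f\|_p\|g\|_r}=\rho zz'-\frac{p-1}2z^2-\frac{r-1}2z'^2+O(z^4+z'^4). $$
The left side depends only on $\delta,p,q,z,z'$. The quadratic form on the right is indefinite, so the left side is positive for suitable small $z,z'$. This gives the exponential lower bound and completes the proof. \qed

\end{document}
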